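\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\title{Low Dimensional Representations of Graph Braid Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Construction}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cdim}{\operatorname{cdim}}

\begin{document}
\maketitle

\begin{abstract}
We determine the representations of dimension less than $n/2$ of the
$n$-string braid group of a 2-connected graph. Over every field they
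factor through an explicit normal subgroup of a right angled Artin group,
which is independent of $n$. The bound $n/2$ is optimal.
\end{abstract}

\section{Introduction. Statement of the Theorems.}

By a \emph{graph} we mean a connected finite 1-complex $X$ with at least
one \emph{node}, or point of degree $\geq3$. Its \emph{edges} are the
components of the complement of the nodes. The \emph{$n$-string braid
group} $B_n(X)$ is the fundamental group of the space of $n$-element
subsets of $X$.

A conjecture going back to Abrams and Ghrist (\cite{AG}, \cite{Gh})
predicted that $B_n(X)$ is a right angled Artin group when $X$ is planar.
Connolly and Doig \cite{CD} proved this for linear trees, by studying all
$n$ at once through the maps which add a point. The conjecture fails for
other trees \cite{FS}, and Kim, Ko and Park \cite{KKP} found the few graphs
for which it holds when $n\geq5$. In general $B_n(X)$ embeds in a right
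angled Artin group whose size grows with $n$ \cite{CW}. In particular it is
linear, and one is led to the following.

\begin{problem}\label{prob}
Determine the $k$-dimensional representations of $B_n(X)$.
\end{problem}

The unitary case is the problem of classifying the quantum statistics of
$n$ particles on a network (\cite{HKRS}, \cite{MS}, \cite{AM}). For $k=1$
it was solved by Ko and Park \cite{KP} and by Harrison, Keating, Robbins
and Sawicki \cite{HKRS}. Their answer is independent of $n\geq2$ when $X$
is \emph{2-connected}, that is, when no point separates $X$. For all other
graphs the rank of $H_1(B_n(X))$ is unbounded. For 2-connected $X$ and any
fixed $k$, Maci\k{a}\.zek \cite{Ma} argued that the space of unitary
representations stops changing once $n$ is large enough. For $k\geq 2$ we
know of no earlier bound on how large $n$ must be, and of no general
description of the representations which remain.

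We solve Problem \ref{prob} for all 2-connected graphs, planar or not, when
$k<n/2$. The answer is expressed by a surjection $\delta:B_n(X)\to K(X)$,
where $K(X)$ is a normal subgroup of a right angled Artin group depending
only on $X$.

\begin{thm}\label{linear}
Let $X$ be a 2-connected graph and $\F$ any field.
\begin{enumerate}
\item If $n>2k$, every homomorphism $B_n(X)\to\GL_k(\F)$ factors through
$\delta$.
\item For every $k\geq2$, this fails over $\R$ when $n=2k$ and $X$ is the
theta graph. For every $k\geq3$ and every 2-connected $X$, it fails over
$\R$ when $n=2k-2$.
\end{enumerate}
\end{thm}

The first part will be deduced from our main theorem, \ref{main}, which
allows much more general targets. We first define $K(X)$ and $\delta$.

\begin{definition}\label{defK}
Let $X$ be 2-connected. Each edge then joins two distinct nodes, though
parallel edges may occur. Write $E$ for the set of edges and $E(v)$ for the
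set of edges at a node $v$. Put
\[
F_v=\langle\,(e,f)_v\ \text{ for } e,f\in E(v)\ \mid\
(e,f)_v(f,g)_v=(e,g)_v\,\rangle .
\]
This group is free of rank $\deg v-1$, so $\prod_vF_v$ is a right angled
Artin group. Define
\[
K(X)=\ker\Big(\prod_vF_v\overset{\theta}{\longrightarrow}\Z^E\Big),
\qquad \theta((e,f)_v)=f-e .
\]
The group $K(X)$ contains the product $D=\prod_vF_v'$ of the commutator
subgroups. An element of $K(X)/D$ assigns an integer to each pair $(v,e)$
with $e\in E(v)$, with sum zero at each node and on each edge. This is the
same as a 1-cycle. Thus $K(X)/D=H_1(X)$.

Follow a braid, and write down $(e,f)_v$ each time a point passes through
$v$ from $e$ to $f$. This defines $\delta_v:B_n(X)\to F_v$. The map
$\delta=(\delta_v)_v$ is Knudsen's \emph{detection homomorphism} \cite{Kn}.
We shall see that its image is $K(X)$ for all $n\geq2$.
\end{definition}

By Theorem \ref{linear}, the space of rank $k$ quantum statistics is
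$\Hom(K(X),U(k))/U(k)$ for all $n>2k$. Its irreducible points can be
listed. Call a subgroup $G\subset K(X)$ \emph{full} if it is the preimage
of a finite index subgroup of $H_1(X)$. Its projection $G_v\subset F_v$ is
free of finite rank. Call a representation of $G$ \emph{elementary} if it
has the form
\[
g\longmapsto\chi(g)\bigotimes_v\rho_v(g_v),
\]
where $\chi:G\to\F^\times$ is a character and each $\rho_v$ is a
representation of $G_v$ which is irreducible on $F_v'$.

\begin{thm}\label{irred}
Let $X$ be 2-connected, let $\F$ be algebraically closed, and let $n>2k$.
A $k$-dimensional representation $\rho$ of $B_n(X)$ is irreducible if and
only if
\[
\rho\cong(\Ind_G^{K(X)}\tau)\circ\delta ,
\]
where $G$ is full, $\tau$ is elementary, and no conjugate of $\tau$ by an
element of $K(X)-G$ is isomorphic to $\tau$.

In particular, suppose that $k\geq2$ and that $\rho$ is unitary with dense
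image in $PU(k)$. Then $\rho\cong\chi\otimes(\rho_v\circ\delta_v)$ for a
character $\chi$, a single node $v$, and a representation $\rho_v$ of $F_v$.
\end{thm}

This is an analogue for graphs of Formanek's classification \cite{Fo} of
the small irreducible representations of Artin's braid groups.

\begin{definition}
(See \cite{DKR}.) The \emph{centralizer dimension} $\cdim H$ of a group $H$
is the supremum of the lengths $\ell$ of chains
$C(S_0)\supsetneq\dots\supsetneq C(S_\ell)$ of centralizers of subsets of
$H$.
\end{definition}

We can now state the main theorem. Its range does not depend on the graph.

\begin{thm}\label{main}
Let $X$ be a 2-connected graph and let $n\geq3$. Suppose that
$\cdim H\leq n-3$, or that $H$ is nilpotent of class at most $n-3$. Then
every homomorphism $B_n(X)\to H$ factors uniquely through
$\delta:B_n(X)\to K(X)$.
\end{thm}

\begin{cor}\label{free}
Let $X$ be 2-connected and let $n\geq5$. A homomorphism from $B_n(X)$ to a
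torsion free hyperbolic group has abelian image or factors through some
$\delta_v$. So the largest rank of a free quotient of $B_n(X)$ is
$\max_v\deg v-1$.
\end{cor}

The paper is arranged as follows. Section \ref{moves} sets up a groupoid of
moves and shows that adding a point is surjective on braid groups. Section
\ref{star} studies the braids in the star of one node, and finds the kernel
of $\delta$. Theorem \ref{main} and its corollary are proved in Section
\ref{proofmain}. In Section \ref{lin} we show that
$\cdim\GL_k(\F)\leq2k-2$, and deduce Theorems \ref{linear}.1 and
\ref{irred}. Section \ref{sharp} contains the examples for Theorem
\ref{linear}.2. From now on $X$ is 2-connected.

\section{Adding a Point to a Configuration.}\label{moves}

We record a configuration which misses the nodes as a monomial $w$ in
commuting variables $e\in E$. The exponent of $e$ is the number of points
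on $e$. Write $B(w)$ for the braid group based at $w$. Adding stationary
points according to a monomial $\nu$ gives a homomorphism
$B(w)\to B(w\nu)$. This is the edge stabilization of An, Drummond-Cole and
Knudsen \cite{ADK}, which generalizes the endpoint inclusion of \cite{CD}.
This section proves:

\begin{prop}\label{onto}
If $\deg w\geq2$, then $B(w)\to B(w\nu)$ is surjective for every monomial
$\nu$.
\end{prop}

It is known that generators for $B_n(X)$ can be found using only two points
(\cite{KP}, \cite{Ma}; see also \cite{AM}). We need the freedom to put the
other points on any edge, so we give a proof. First we describe our model.

\begin{con}\label{groupoid}
(of the groupoid $\cG_n$). The objects are the monomials of degree $n$.
For each symbol $m=(e,f)_v$ and each monomial $\mu$ of degree $n-1$ there
is a generator $m[\mu]:\mu e\to\mu f$, called a \emph{move at $v$}. We
compose from left to right. The relations are
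\begin{align}
(e,f)_v[\mu]\;(f,g)_v[\mu]&=(e,g)_v[\mu],\label{R1}\\
m[\mu f]\;m'[\mu e']&=m'[\mu e]\;m[\mu f'].\label{R2}
\end{align}
In (\ref{R2}), $\deg\mu=n-2$, $m=(e,e')_u$, $m'=(f,f')_v$ and $u\neq v$.
Given (\ref{R1}), it is enough to impose (\ref{R2}) as $m$ and $m'$ range
over symbols forming bases of $F_u$ and $F_v$.

The group of loops of $\cG_n$ at $w$ is $B(w)$. To see this, recall that
the configuration space deformation retracts to \'Swi\k{a}tkowski's cube
complex \cite{Sw}. Its cubes are the pairs $(s,\mu)$, where
$s(v)\in\{\emptyset,v\}\cup E(v)$ for each node $v$, and
$\deg\mu+|\{v:s(v)\neq\emptyset\}|=n$. There is one coordinate for each $v$
such that $s(v)$ is an edge $e$. One face in this coordinate is obtained by
putting $s(v)=v$. The other is obtained by putting $s(v)=\emptyset$ and
multiplying $\mu$ by $e$.

Choose an edge $e_v$ at each node. The cubes with $s(v)\in\{v,e_v\}$ form a
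mapping cylinder attached to the subcomplex $s(v)=\emptyset$. Collapse
these cylinders, one node after another. The resulting complex has one
vertex for each monomial, one 1-cell for each move $(e_v,f)_v[\mu]$ with
$f\neq e_v$, and one 2-cell for each instance of (\ref{R2}) among these
moves. This gives the presentation above.
\end{con}

For a path $\alpha$ of moves, let $\alpha[\nu]$ be the same path with the
stationary points $\nu$ added. This is a functor, and it induces the map of
Proposition \ref{onto}. Suppose that $\alpha:y\to y'$ and $\beta:z\to z'$
use disjoint sets of nodes. By (\ref{R2}) and induction on their lengths,
\begin{equation}\label{swap}
\alpha[z]\;\beta[y']=\beta[y]\;\alpha[z'] .
\end{equation}
A path \emph{avoids} $v$ if none of its moves is at $v$. Since $X-\{v\}$ is
connected, any two objects of $\cG_n$ are joined by a path avoiding $v$.

The rule $m[\mu]\mapsto m$ defines a functor $\delta:\cG_n\to\prod_vF_v$,
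and $\delta(\alpha[\nu])=\delta(\alpha)$. The vector $\theta\delta(\alpha)$
is the change in the exponents along $\alpha$. Hence $\delta$ sends loops
into $K(X)$.

\begin{proof}[Proof of Proposition \ref{onto}]
We may assume that $\nu$ is a single edge $e$. Let $n=\deg w$, and let
$\cI\subset\cG_{n+1}$ be the image of $\alpha\mapsto\alpha[e]$. This
functor is injective on objects, so $\cI$ is a subgroupoid.

Since $X$ is 2-connected, its nodes can be numbered so that $e$ joins the
first to the last, and every other node has both a smaller and a larger
neighbor (an $st$-numbering, \cite{LEC}). Let $i(f)<j(f)$ be the ends of an
edge $f$. By passing repeatedly to a smaller neighbor, we find a path
$a_f:f\to e$ in $\cG_1$ which uses only nodes $\leq i(f)$. Likewise there
is a path $b_f:f\to e$ which uses only nodes $\geq j(f)$. We take $a_e$ and
$b_e$ to be constant.

Let $z=f_1\cdots f_{n+1}$ be an object of $\cG_{n+1}$, and put
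$i_p=i(f_p)$, $j_p=j(f_p)$. The \emph{exits} from $z$ are the paths
\[
\alpha_p=a_{f_p}[z/f_p],\qquad \beta_p=b_{f_p}[z/f_p].
\]
They end at objects of $\cI$. Write $\alpha\sim\beta$ if
$\alpha^{-1}\beta\in\cI$; this is an equivalence relation on the exits from
$z$. Call $\alpha_p$ and $\beta_q$ \emph{partners} if $p\neq q$ and
$i_p<j_q$. Partners are equivalent, because (\ref{swap}) gives
\[
\alpha_p\;b_{f_q}[ez/f_pf_q]=\beta_q\;a_{f_p}[ez/f_pf_q].
\]

We claim that all exits from $z$ which have partners are equivalent. Here
we use $n+1\geq3$. Choose $p_0$ with $i_{p_0}$ least and $q_0$ with
$j_{q_0}$ greatest. Then $\alpha_{p_0}$ is a partner of $\beta_q$ for all
$q\neq p_0$, and $\beta_{q_0}$ is a partner of $\alpha_p$ for all
$p\neq q_0$.

If $p_0=q_0$, choose two further indices $p\neq q$ with $i_p\leq i_q$. Then
$\beta_{q_0}\sim\alpha_p\sim\beta_q\sim\alpha_{p_0}$, so all the exits are
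equivalent.

If $p_0\neq q_0$, then $\alpha_{p_0}\sim\beta_{q_0}$. So one class contains
every exit except perhaps $\alpha_{q_0}$ and $\beta_{p_0}$. The claim
follows unless these two are partners of each other, that is,
$i_{q_0}<j_{p_0}$. In that case a third index $p$ satisfies $i_p<j_{p_0}$
or $i_{q_0}<j_p$. So one of the two, and therefore both, lie in the class.
This proves the claim.

For each $z$ choose an exit $\kappa_z$ which has a partner. If $e$ divides
$z$, the constant path is such an exit, and we choose it.

Consider a move $m[\mu]$ of $\cG_{n+1}$, where $m=(f,f')_u$. Let $g$ be an
edge dividing $\mu$. Either $i(g)<u$ or $j(g)>u$, and by symmetry we assume
the former. The exits $\alpha=a_g[\mu f/g]$ and $\alpha'=a_g[\mu f'/g]$
have partners, since $j(f),j(f')\geq u$. As $a_g$ avoids $u$, (\ref{swap})
gives
\[
\alpha^{-1}\,m[\mu]\,\alpha'=m[\mu e/g]\in\cI .
\]
By the claim, $\kappa_{\mu f}^{-1}\,m[\mu]\,\kappa_{\mu f'}\in\cI$. Every
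loop at $we$ is a product of morphisms of this form, and so lies in $\cI$.
\end{proof}

\section{Braids in the Star of a Node.}\label{star}

Fix $n\geq2$. A normal subgroup of one $B(w)$ determines a normal subgroup
at every other object of $\cG_n$, so we may speak of normal subgroups of
$B=B_n(X)$ without naming a base point. For a node $v$, let $N_v$ be the
normal subgroup generated by all loops consisting of moves at $v$. Let
$M_v=\ker\delta_v$. Our aim in this section is:

\begin{prop}\label{kernel}
The map $\delta:B\to K(X)$ is surjective. If $n\geq3$, its kernel is
$\prod_v[N_v,M_v]$.
\end{prop}

\begin{con}\label{La}
(of the subgroups $L_a$ and $J_b$). Fix $v$, write
$E(v)=\{e_0,\dots,e_r\}$, and take $e_0^n$ as base point. The symbols
$x_i=(e_0,e_i)_v$, $1\leq i\leq r$, are a basis of $F_v$.

Identify a monomial of degree $a$ in $E(v)$ with the vector of exponents of
$e_1,\dots,e_r$. These monomials and the moves $x_i[\mu]$ between them form
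the graph $\Delta_a$ spanned, in the unit grid of $\R^r$, by the
nonnegative integer points with coordinate sum $\leq a$. Paths in
$\Delta_a$ give morphisms of $\cG_a$. The inclusion
$\Delta_a\subset\Delta_{a+1}$ corresponds to adding a point on $e_0$.

For $1\leq a\leq n$, let $L_a$ be the image of $\pi_1(\Delta_a,0)$ in $B$.
Then
\[
1=L_1\subset L_2\subset\dots\subset L_n .
\]
The group $L_2$ is generated by the unit squares
$c_{ij}=x_ix_jx_i^{-1}x_j^{-1}$, $i<j$, of $\Delta_2$.

Let $J_b\subset B$ consist of the elements $\pi[e_0^{n-b}]$, where $\pi$ is
a loop at $e_0^b$ avoiding $v$. By (\ref{swap}),
\begin{equation}\label{comm}
[L_a,J_{n-a}]=1 .
\end{equation}

Finally choose paths $\gamma_i:e_i\to e_0$ in $\cG_1$ avoiding $v$, and put
$g_i=(x_i\gamma_i)[e_0^{n-1}]\in B$. Then $\delta_v(g_i)=x_i$. Let
$\lambda$ be a loop at $0$ in $\Delta_a$, where $a<n$. By (\ref{swap}),
$\gamma_i[e_0^a]\,\lambda[e_0]\,\gamma_i[e_0^a]^{-1}=\lambda[e_i]$. Hence,
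in $B$,
\begin{equation}\label{shift}
g_i\lambda g_i^{-1}=x_i\lambda x_i^{-1}\in L_{a+1}.
\end{equation}
The right side denotes the loop in $\Delta_{a+1}$ which takes one step in
direction $i$, follows the translate of $\lambda$, and steps back.
\end{con}

We need two lemmas.

\begin{lemma}\label{gen}
Let $2\leq b\leq n$.
\begin{enumerate}
\item $N_v$ is the normal closure of $L_2$.
\item $B$ is generated by $J_b$ and $g_1,\dots,g_r$.
\item $M_v$ is the normal closure of $J_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. A loop of moves at $v$ has the form $\lambda[z]$, with $\lambda$ a loop
in some $\Delta_a$. The union of the unit cubes, of all dimensions, whose
vertices lie in $\Delta_a$ is star shaped about $0$. So $\lambda$ is a
product of conjugates of unit squares and their inverses. In $\cG_n$ each
of these squares is $c_{ij}[\mu]$ for a monomial $\mu$ of degree $n-2$.
Join $\mu$ to $e_0^{n-2}$ by a path avoiding $v$. Then (\ref{swap}) shows
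that $c_{ij}[\mu]$ is conjugate to $c_{ij}[e_0^{n-2}]\in L_2$.

2. By Proposition \ref{onto} it suffices to treat $b=n$. Join each object
to $e_0^n$ by a path avoiding $v$. These paths close each move up to a
loop. The loops obtained from the moves $x_i[\mu]$ and from the moves at
other nodes generate $B$, and those of the second kind lie in $J_n$. For
$x_i[\mu]$, choose $\pi:\mu\to e_0^{n-1}$ avoiding $v$. Then
\[
x_i[\mu]=\pi[e_0]\;x_i[e_0^{n-1}]\;\pi[e_i]^{-1},
\]
so the corresponding loop lies in $J_ng_iJ_n$.

3. Clearly $J_b\subset M_v$. By part 2, the quotient of $B$ by the normal
closure of $J_b$ is generated by the $g_i$. They map to a basis of $F_v$,
so $\delta_v$ is injective on this quotient.
\end{proof}

\begin{lemma}\label{ab}
We have $\delta(N_v)=F_v'$. If $N=\prod_vN_v$, then $\delta$ induces an
isomorphism $B/N\to K(X)/D=H_1(X)$.
\end{lemma}

\begin{proof}
The map $\delta_v$ is onto, and $\delta_u(N_v)=1$ for $u\neq v$. So Lemma
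\ref{gen}.1 gives the first statement.

Now work modulo $N$. Relation (\ref{R2}) then holds for $u=v$ as well,
since its two sides differ by a loop of moves at $v$. Therefore
(\ref{swap}) holds for all paths. Choose a path $t_f:f\to e_0$ for each
edge $f$, with $t_{e_0}$ constant. For a monomial $w$, let $t_w$ carry the
points of $w$ to $e_0$ along these paths, one at a time. The order is
immaterial. For $m=(f,f')_u$ we get
\[
t_{\mu f}^{-1}\;m[\mu]\;t_{\mu f'}=(t_f^{-1}\,m\,t_{f'})[e_0^{n-1}].
\]
So $\pi_1(X)=B(e_0)$ maps onto $B/N$. Its image is abelian by
(\ref{swap}), because $n\geq2$. We obtain a surjection $H_1(X)\to B/N$,
and its composite with $B/N\to H_1(X)$ is the identity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kernel}]
Lemma \ref{ab} shows that $\delta$ is onto and that $\ker\delta\subset N$.
Also $\delta(M_v)\subset\prod_{u\neq v}F_u$, so $\delta$ kills $[N_v,M_v]$.

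Let $n\geq3$, and let bars denote images in $\bar B=B/\prod_v[N_v,M_v]$. An
element of $\ker\delta$ is a product of elements $h_v\in N_v$, one for each
node. Applying $\delta_v$ gives $\delta_v(h_v)=1$. It is therefore enough
to prove that $\delta_v:\bar N_v\to F_v'$ is injective.

The kernel of this map is $C=\bar N_v\cap\bar M_v$, which is central in
$\bar N_v$. Since $F_v'$ is free, $\bar N_v\cong C\times F_v'$. So $C$ is
also the kernel of the induced map $W\to F_v'/F_v''$, where $W$ is the
abelianization of $\bar N_v$.

The conjugation action of $\bar B$ on $W$ factors through
$\bar B/\bar M_v\bar N_v=F_v/F_v'$. Thus $W$ is a module over
$\Z[x_1^{\pm1},\dots,x_r^{\pm1}]$, in which $x_l$ acts as conjugation by
$g_l$. By Lemma \ref{gen}.1 it is generated by the $c_{ij}$. Since
$n\geq3$, there is a homomorphism $H_1(\Delta_3)\to W$. By (\ref{shift}),
it sends the translate of the square $c_{ij}$ in direction $l$ to
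$x_lc_{ij}$. For $i<j<l$, the edges of the unit cube at $0$ in these three
directions lie in $\Delta_3$, and the boundaries of its six oriented faces
add up to zero. Hence in $W$,
\begin{equation}\label{koszul}
(x_i-1)c_{jl}-(x_j-1)c_{il}+(x_l-1)c_{ij}=0 .
\end{equation}

On the other hand, $F_v'/F_v''$ is the module of 1-cycles in the cubical
chain complex of $\R^r$. As $\R^r$ is contractible, this module is the
cokernel of the boundary map from 3-chains to 2-chains. So it has
generators $c_{ij}$ and defining relations (\ref{koszul}). We get a
surjection $F_v'/F_v''\to W$ whose composite with $W\to F_v'/F_v''$ is the
identity. Therefore $C=1$.
\end{proof}

\section{Proof of the Main Theorem.}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho:B\to H$ be a homomorphism. By Proposition \ref{kernel} we must
show, for each node $v$, that
\begin{equation}\label{goal}
[\rho(N_v),\rho(M_v)]=1 .
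\end{equation}
Fix $v$ and use the notation of Construction \ref{La}.

Suppose first that $\cdim H\leq n-3$. Let $Z_a$ be the centralizer of
$\rho(L_a)$ in $H$. The chain
\[
Z_1\supset Z_2\supset\dots\supset Z_{n-1}
\]
has $n-2$ inclusions, so they are not all strict. Choose $a$ with
$1\leq a\leq n-2$ and $Z_a=Z_{a+1}$, and call this group $Z$.

Put $h=\rho(g_i)$. Taking centralizers in (\ref{shift}) gives
$Z\subset hZh^{-1}$. If this inclusion were strict, the groups $h^jZh^{-j}$
would form an infinite strict chain of centralizers. So $\rho(g_i)$
normalizes $Z$. By (\ref{comm}), $Z$ contains $\rho(J_{n-a})$. Since
$n-a\geq2$, Lemma \ref{gen}.2 shows that all of $\rho(B)$ normalizes $Z$.

It follows from Lemma \ref{gen}.3 that $Z$ contains $\rho(M_v)$. Moreover
$Z=Z_{a+1}$ centralizes $\rho(L_2)$, and hence all conjugates of
$\rho(L_2)$ in $\rho(B)$. By Lemma \ref{gen}.1 it centralizes $\rho(N_v)$.
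This proves (\ref{goal}).

Suppose next that $H$ is nilpotent of class at most $c=n-3$. We may assume
that $c\geq1$ and that $H=\rho(B)$. Write $[g,\lambda]=g\lambda
g^{-1}\lambda^{-1}$, and let $S_j\subset B$ be the subgroup generated by
the elements
\[
[g_{i_1},[g_{i_2},\dots[g_{i_s},\lambda]\dots]],
\qquad \lambda\in L_2,\quad 0\leq s<j .
\]
Then $g_iS_jg_i^{-1}\subset S_{j+1}$, and $S_j\subset L_{j+1}$ by
(\ref{shift}). By nilpotence $\rho(S_{c+1})=\rho(S_c)$, so $\rho(g_i)$
conjugates $\rho(S_c)$ into itself. Finitely generated nilpotent groups
satisfy the ascending chain condition on subgroups, so $\rho(g_i)$
normalizes $\rho(S_c)$. Also $J_2$ commutes with $S_c\subset L_{n-2}$. By
Lemma \ref{gen}, $\rho(S_c)$ is normal in $H$ and contains $\rho(N_v)$. Its
centralizer is normal and contains $\rho(J_2)$, and therefore contains
$\rho(M_v)$. Again (\ref{goal}) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{free}]
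In a torsion free hyperbolic group $H$, the centralizer of a nontrivial
element is cyclic and malnormal. Hence $\cdim H\leq2$, and (\ref{goal})
holds when $n\geq5$. Suppose that $\rho(B)$ is not abelian. By Lemma
\ref{ab}, $\rho(N_v)\neq1$ for some $v$. If $\rho(M_v)$ contained an
element $z\neq1$, then $\rho(N_v)$ would lie in $C(z)$. Since $\rho(B)$
normalizes $\rho(N_v)$, malnormality would give $\rho(B)\subset C(z)$, a
contradiction. So $\rho(M_v)=1$.
\end{proof}

\section{Linear Representations.}\label{lin}

Counting dimensions gives the usual estimate $\cdim\GL_k(\F)\leq k^2-1$
(see \cite{DKR}). To reach the optimal range we need a linear one. The
alternating form in the next proof is borrowed from Kionke and Schesler
\cite{KS}, who used it to bound the dimension of a faithful representation
of a direct product.

\begin{prop}\label{cdim}
For every field $\F$, $\;\cdim\GL_k(\F)\leq2k-2$.
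\end{prop}

\begin{proof}
Let $C(S_0)\supsetneq\dots\supsetneq C(S_\ell)$, with $\ell\geq1$. For
$1\leq i\leq\ell$ choose $b_i\in C(S_{i-1})$ and $a_i\in S_i$ which do not
commute. If $i<j$, then $b_j\in C(S_i)$, so $a_i$ and $b_j$ commute.

Extend $\F$ to an infinite field. A vector space over it is not a finite
union of proper subspaces. So there are a column vector $u$ and a row
vector $\xi$ with $\xi(a_ib_i-b_ia_i)u\neq0$ for all $i$. Define a bilinear
form on the space of $k\times k$ matrices by
\[
\beta(x,y)=\xi(xy-yx)u .
\]
The matrix $(\beta(a_i,b_j))$ is triangular with nonzero diagonal. Hence
$\beta$ has rank at least $\ell$.

The pairs $(\eta,w)$, consisting of a row and a column, form a space of
dimension $2k$ with the symplectic form
$\omega((\eta,w),(\eta',w'))=\eta w'-\eta'w$. The form $\beta$ is the
pullback of $\omega$ by $\Phi(x)=(\xi x,xu)$. Since $\beta(1,y)=0$ for all
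$y$, the image of $\Phi$ lies in the hyperplane orthogonal to
$\Phi(1)\neq0$. On that hyperplane $\omega$ has rank $2k-2$. So
$\ell\leq2k-2$.
\end{proof}

If $n>2k$, then $2k-2\leq n-3$. Thus Theorem \ref{linear}.1 follows from
Theorem \ref{main} and Proposition \ref{cdim}. What remains of Theorem
\ref{irred} is Clifford theory.

\begin{proof}[Proof of Theorem \ref{irred}]
By Theorem \ref{linear}.1 we may regard $\rho$ as a representation of
$K=K(X)$. A full subgroup is normal, and an elementary representation is
irreducible already on $D$. By Mackey's criterion, $\Ind_G^K\tau$ is
therefore irreducible exactly when the stated condition on conjugates
holds. We must show that every irreducible $\rho$ is induced from an
elementary representation.

Write $\rho\cong\Ind_G^K\tau$, with $G$ full and $\dim\tau$ as small as
possible. Then $\tau$ is irreducible, and its space $V$ has the following
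property.
\begin{itemize}
\item[$(*)$] $V$ is not a direct sum of two or more nonzero $D$-invariant
subspaces which are permuted by $G$.
\end{itemize}
For otherwise $\tau$ would be induced from the stabilizer of one summand,
and this stabilizer is full.

By Clifford's theorem and $(*)$, the restriction of $\tau$ to $D$ is a
multiple of one irreducible representation. The latter is a tensor product
of irreducible representations $(\tau_v,V_v)$ of the factors $F_v'$. So
$V=(\bigotimes_vV_v)\otimes U$, where $D$ acts trivially on $U$.

Conjugation by $G_v$ preserves the isomorphism class of $\tau_v$. By
Schur's lemma, the intertwining operators define a homomorphism
$G_v\to\mathrm{PGL}(V_v)$ which agrees with $\tau_v$ on $F_v'$. Since $G_v$
is free, it lifts to a representation $\rho_v$. On $F_v'$ this differs from
$\tau_v$ by scalars, so it is irreducible there.

For $g\in G$, the operator $(\bigotimes_v\rho_v(g_v)\otimes1)^{-1}\tau(g)$
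commutes with $\tau(D)$. Hence
\[
\tau(g)=\Big(\bigotimes_v\rho_v(g_v)\Big)\otimes\chi(g)
\]
for a representation $\chi$ of $G$ on $U$, and $\chi(D)$ consists of
scalars. Fix $g\in G$. Since $G/D$ is abelian, $\chi(G)$ permutes the
eigenspaces of $\chi(g)$. Their sum is $U$ by irreducibility, and there is
only one of them by $(*)$. So each $\chi(g)$ is a scalar, and $\dim U=1$.
Thus $\tau$ is elementary.

Finally, suppose that the image of $\rho$ is dense in $PU(k)$. Then it is
Zariski dense in $\mathrm{PGL}_k(\mathbb C)$. So $\rho$ is irreducible, is
not induced from a proper subgroup, and is not a tensor product of two
representations of dimension $>1$. Hence $G=K$, and exactly one $\rho_v$
has dimension $>1$. The others can be absorbed into $\chi$.
\end{proof}

\section{Sharpness of the Range.}\label{sharp}

Here we prove Theorem \ref{linear}.2. Both examples are functors
$\cG_n\to O(k)$, and they are made from the same reflections.

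\begin{con}
(of the reflections $R_j$). Let $k\geq2$ and put $h=k-2$. Let
$\epsilon_0,\dots,\epsilon_{h+1}$ be an orthonormal basis of $\R^k$. Define
$T\in O(k)$ by
\[
T\epsilon_j=\epsilon_{j+1}\ \ (j<h),\qquad
T\epsilon_h=\frac{\epsilon_0+\epsilon_{h+1}}{\sqrt2},\qquad
T\epsilon_{h+1}=\frac{\epsilon_0-\epsilon_{h+1}}{\sqrt2}.
\]
Let $R_0$ be the reflection which negates $\epsilon_0$, and put
$R_j=T^jR_0T^{-j}$ for $j\in\Z$. The vector $T^j\epsilon_0$ is orthogonal
to $\epsilon_0$ for $1\leq j\leq h$, and makes the angle $\pi/4$ with it
for $j=h+1$. Therefore
\begin{equation}\label{refl}
[R_i,R_j]=1\ \text{ if }|i-j|\leq h,\qquad [R_0,R_{h+1}]\neq1 .
\end{equation}
\end{con}

\begin{proof}[Proof of Theorem \ref{linear}.2]
First let $X$ be the theta graph, with nodes $u,v$ and edges $e,f,g$, and
let $n=2k=2h+4$. We use the bases
\[
x=(e,f)_u,\quad p=(f,g)_u;\qquad y=(e,f)_v,\quad q=(f,g)_v .
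\]
Let $i$ and $j$ denote the exponents of $e$ and $g$ in $\mu$. We look for a
functor of the form
\[
x[\mu]\mapsto1,\qquad q[\mu]\mapsto1,\qquad p[\mu]\mapsto P_i,\qquad
y[\mu]\mapsto Y_j .
\]
Relation (\ref{R2}) holds automatically for the pairs $(x,y)$, $(x,q)$ and
$(p,q)$. For $(p,y)$ it requires
\begin{equation}\label{PY}
P_{i+1}Y_{j+1}=Y_jP_i
\end{equation}
whenever $i,j\geq0$ and $i+j\leq n-2$.

Put $Y_j=TR_0^j$. Define the $P_i$ by $P_{h+1}=1$ and
$P_{i+1}=TP_iR_0T^{-1}$. Then (\ref{PY}) says that $P_i$ commutes with
$R_0^j$. Explicitly,
\[
P_i=R_{i-h}\cdots R_{-1}R_0\ \ (i\leq h),\qquad
P_{h+1+s}=R_s\cdots R_2R_1\ \ (s\geq1).
\]
By (\ref{refl}), $R_0$ commutes with $P_i$ for $0\leq i\leq2h+1=n-3$, but
not with $P_{n-2}$. So (\ref{PY}) holds in the required range, and fails
for $(i,j)=(n-2,1)$.

Each object can be joined to $f^n$ by moves of types $x^{\pm1}$ and
$q^{\pm1}$. Closing up $p[\mu]$ and $y[\mu]$ by such paths, we get loops
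whose images in $O(k)$ are $P_i$ and $Y_j$, for $0\leq i,j\leq n-1$. Their
images under $\delta$ are
\[
\hat P_i=x^{-i}px^iq^{-1},\qquad \hat Y_j=x^{-1}q^jyq^{-j}.
\]
For all $i$ and $j$, both $\hat P_{i+1}\hat Y_{j+1}$ and $\hat Y_j\hat P_i$
equal $x^{-i-1}px^i\,q^jyq^{-j}$ in $F_u\times F_v$. Since (\ref{PY}) fails
at $(n-2,1)$, our representation does not factor through $\delta$.

Now let $X$ be any 2-connected graph, let $k\geq3$, and let
$n=2k-2=2h+2$. Choose an edge $e$, with ends $u$ and $v$, and a simple
closed curve through it. Let $f_0$ and $g_0$ be the other edges of the
curve at $u$ and at $v$. Choose $f\in E(u)$ and $g\in E(v)$ which are not
on the curve. With $i$ again the exponent of $e$ in $\mu$, set
\[
(f_0,f)_u[\mu]\mapsto R_{i-h},\qquad (g_0,e)_v[\mu]\mapsto T^{-1},\qquad
(g_0,g)_v[\mu]\mapsto R_0 .
\]
Send the remaining moves $(f_0,\cdot)_u$ and $(g_0,\cdot)_v$, and all moves
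at other nodes, to $1$. The only nontrivial instances of (\ref{R2}) are
\[
R_{i-h}T^{-1}=T^{-1}R_{i+1-h},\qquad R_{i-h}R_0=R_0R_{i-h}
\qquad(0\leq i\leq 2h),
\]
and these hold. Let $\rho$ be the resulting representation, at a base point
divisible by $f_0^2g_0^2$.

Carrying one point round the curve shows that $T\in\rho(B)$. The unit
square at $u$ formed by $(f_0,e)_u$ and $(f_0,f)_u$ has image $R_{j+1}R_j$
for some $j$. The one at $v$ formed by $(g_0,e)_v$ and $(g_0,g)_v$ has
image $R_{-1}R_0$. Conjugating by powers of $T$, we find
\[
R_1R_0\in\rho(N_u),\qquad R_hR_{h+1}\in\rho(N_v).
\]
Since $h\geq1$, the only two of these reflections which fail to commute are
$R_0$ and $R_{h+1}$. So the two products do not commute. But $\delta(N_u)$
and $\delta(N_v)$ commute, and therefore $\rho$ does not factor through
$\delta$.
\end{proof}

We close with a consequence for right angled Artin groups. If $\delta$ were
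injective for some $n\geq2$, then by Proposition \ref{onto} it would be
injective for all larger $n$. The second example rules this out. So by
Theorem \ref{linear}.1, a faithful representation of $B_n(X)$ has dimension
at least $n/2$. A right angled Artin group on $m$ generators embeds in a
Coxeter group on $2m$ generators \cite{DJ}, and hence in $\GL_{2m}(\R)$.
Thus one which contains $B_n(X)$ has at least $n/4$ generators. For fixed
$X$, the embedding of Crisp and Wiest \cite{CW} uses a number of generators
linear in $n$, and this is therefore the best possible order of growth.

\end{document}
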